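\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{sectsty}
\allsectionsfont{\sc}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\sc Definition}
\newtheorem{eg}[thm]{\sc Example}
\newtheorem{rem}[thm]{\sc Remark}
\newtheorem{qu}[thm]{\sc Question}
\numberwithin{equation}{section}

\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\lm}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{\sc An elementary proof of direct finiteness for unimodular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
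Choi proved that the reduced $\Cst$-algebra of a unimodular locally compact group is directly finite. We give a short proof from first principles, in which the only trace used is evaluation of compactly supported continuous functions at the identity. The same argument shows that the algebra of $p$-pseudofunctions is directly finite for every unimodular group and every $1<p<\infty$; Choi had obtained this for amenable groups and for Kunze--Stein groups.

\medskip\noindent MSC 2020: 22D15, 43A15 (primary); 22D25, 47A10 (secondary)
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact group and let $1<p<\infty$. Each $f\in C_c(G)$ acts on $L^p(G)$ by the operator $\lm_p(f):\xi\mapsto f*\xi$. The norm closure of the set of these operators is the algebra $\PF_p(G)$ of \emph{$p$-pseudofunctions}, and $\PF_2(G)$ is the reduced group $\Cst$-algebra $\Cst_r(G)$.

\paragraph{Question.}
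After adjoining an identity to one of these algebras, is every one-sided inverse a two-sided inverse?

\medskip\noindent
When the answer is yes, the algebra is called \emph{directly finite}. For $p=2$ and discrete $G$, the positive answer goes back to Kaplansky, and Montgomery \cite{Mon} gave a $\Cst$-algebraic proof. Choi extended it as follows.

\begin{thm}[{\cite[Theorem 1.1]{Choi15}}]\label{t:main}
For every unimodular locally compact group $G$, the algebra $\Cst_r(G)$ is directly finite.
\end{thm}

The proof in \cite{Choi15}, like its earlier version in \cite{Choi10b}, adapts Montgomery's and has four ingredients. The theory of Hilbert algebras supplies a faithful tracial weight on the group von Neumann algebra. The theory of weights turns this into a linear trace on a dense ideal of $\Cst_r(G)$. An idempotent of trace zero in the ideal is shown to vanish, by exchanging it for a projection. Finally, direct finiteness is transferred from the ideal to its closure.

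The proof given here needs none of these ingredients. It shows that \emph{if an operator in $\Cplx I+\Cst_r(G)$ is bounded below, then it is invertible}. This property passes to norm closures by the Neumann series, so it is enough to check it for operators $S=I+\lm_2(f)$ with $f\in C_c(G)$. For those, we compare a polynomial in $S^*S$ with the same polynomial in $SS^*$. Both are convolution operators with kernels in $C_c(G)$, and the two kernels have the same $L^2$-norm. The first kernel can be made as small as we please, while the second reproduces every vector in $\ker S^*$. Hence $\ker S^*=0$. The trace never has to be extended to a completion, and no functional calculus beyond polynomials is used.

Since the main step takes place in $C_c(G)$, it is also available for other values of $p$.

\begin{thm}\label{t:PFp}
For every unimodular locally compact group $G$ and every $1<p<\infty$, the algebra $\PF_p(G)$ is directly finite.
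\end{thm}

\begin{cor}\label{c:spectrum}
Let $G$ be unimodular, let $2\le p<\infty$, and let $a\in\PF_p(G)$. Then each point of the spectrum of $a:L^p(G)\to L^p(G)$ is an approximate eigenvalue.
\end{cor}

In \cite[\S4]{Choi15}, Theorem~\ref{t:PFp} is proved under the further assumption that $G$ is amenable or has the Kunze--Stein property. The general case is left open there, and we have not found it elsewhere. Corollary~\ref{c:spectrum} for $p=2$ is also due to Choi.

The ideas that we combine have a history. Comparing traces of functions of $S^*S$ and $SS^*$ is the device of McKean and Singer \cite{MS}, used with a von Neumann trace by Atiyah \cite{Atiyah}. Powers of $I-\veps S^*S$ are a standard means of detecting kernels in the theory of $L^2$-invariants \cite[\S3.7]{Lueck}. The perturbation step appears in \cite[\S2]{Choi10a}. For complex group rings of discrete groups, Passman \cite{Passman} gave a different elementary argument, based on the inner product and on idempotents. What we add is the observation that the polynomial comparison can be carried out inside $C_c(G)$, where the Cauchy--Schwarz inequality does the work of a faithful weight. No result from any of these sources is assumed in our proofs.

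Section~\ref{s:prelim} fixes notation and records the two integral formulas we need. Theorem~\ref{t:main} is proved in Section~\ref{s:cstar}, and Theorem~\ref{t:PFp} and Corollary~\ref{c:spectrum} in Section~\ref{s:PFp}. The last section discusses the hypotheses.

\section{Direct finiteness and convolution}\label{s:prelim}

We use the same definition as \cite{Choi15}, which applies whether or not the algebra has an identity.

\begin{dfn}
An algebra $A$ is \emph{directly finite} if $a+b=ab$ implies $a+b=ba$, for all $a,b\in A$.
\end{dfn}

In other words, $(\id-a)(\id-b)=\id$ implies $(\id-b)(\id-a)=\id$. After rescaling, this says exactly that left-invertible elements of the unitization are invertible.

An operator $T$ on a Banach space is \emph{bounded below} if there is $\delta>0$ with $\norm{T\xi}\ge\delta\norm{\xi}$ for all $\xi$. Such an operator is injective and has closed range. Every left-invertible operator is bounded below.

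From now on $G$ is unimodular, with identity element $e$, so that Haar measure is invariant under both translations and under inversion. Put
\[
(g*\xi)(x)=\int_G g(y)\,\xi(y^{-1}x)\,dy,\qquad g^*(x)=\overline{g(x^{-1})}.
\]
For $g\in C_c(G)$ and conjugate indices $r,r'\in(1,\infty)$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\norm{g*\xi}_\infty\le\norm{g}_{r'}\norm{\xi}_r\qquad(\xi\in L^r(G)).
\end{equation}

Let $\cA=\Cplx\id\oplus C_c(G)$ be the convolution $*$-algebra $C_c(G)$ with a formal identity adjoined (we adjoin one even if $G$ is discrete). Then $\lm_2$ extends to a unital $*$-representation of $\cA$ on $L^2(G)$. Define a linear functional on $\cA$ by $\tau(\alpha\id+g)=g(e)$. For $g,k\in C_c(G)$ we have $\tau(g*k)=\int_G g(y)k(y^{-1})\,dy$, which is symmetric in $g$ and $k$ by inversion invariance. Therefore
\begin{equation}\label{eq:trace}
\tau(ab)=\tau(ba)\quad(a,b\in\cA),\qquad\tau(gg^*)=\norm{g}_2^2\quad(g\in C_c(G)).
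\end{equation}

\section{Direct finiteness of $\Cst_r(G)$, via polynomials}\label{s:cstar}

\begin{lem}\label{l:key}
Let $f\in C_c(G)$ and $S=I+\lm_2(f)$. There is $h\in C_c(G)$ such that
\[
\norm{\xi}_\infty\le\norm{(I-\veps S^*S)^n h}_2\,\norm{\xi}_2
\]
for all $\xi\in\ker S^*$, all $\veps>0$ and all $n\ge0$.
\end{lem}

\begin{proof}
Put $u=\id+f\in\cA$ and $h=\id-u^*u\in C_c(G)$, and let
\[
P(t)=(1-\veps t)^n(1-t).
\]
Since $P$ has real coefficients and $P(1)=0$, both $P(uu^*)$ and $P(u^*u)$ are self-adjoint elements of $C_c(G)$. The first identity in \eqref{eq:trace} gives $\tau((uu^*)^m)=\tau((u^*u)^m)$ for every $m\ge 0$. So, by the second,
\[
\norm{P(uu^*)}_2^2=\tau\bigl(P(uu^*)^2\bigr)=\tau\bigl(P(u^*u)^2\bigr)=\norm{P(u^*u)}_2^2=\norm{(I-\veps S^*S)^nh}_2^2 .
\]
If $S^*\xi=0$, then $P(uu^*)*\xi=P(SS^*)\xi=P(0)\xi=\xi$. Now apply \eqref{eq:holder} with $g=P(uu^*)$ and $r=2$.
\end{proof}

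\begin{prop}\label{p:two}
If $T\in\Cplx I+\Cst_r(G)$ is bounded below on $L^2(G)$, then it is invertible.
\end{prop}

\begin{proof}
Choose $\delta>0$ with $\norm{T\eta}_2\ge2\delta\norm{\eta}_2$ for all $\eta$. Then choose $S=\alpha I+\lm_2(f)$, with $\alpha\ne0$ and $f\in C_c(G)$, such that $\norm{S-T}<\delta$. Rescaling $S$, $T$ and $\delta$, we may assume that $\alpha=1$. Note that $\norm{S\eta}_2\ge\delta\norm{\eta}_2$ for all $\eta$.

Let $\veps=\norm{S}^{-2}$ and $B=I-\veps S^*S$. For each $\eta\in L^2(G)$,
\begin{equation}\label{eq:contract}
\norm{B\eta}_2^2=\norm{\eta}_2^2-2\veps\norm{S\eta}_2^2+\veps^2\norm{S^*S\eta}_2^2\le\norm{\eta}_2^2-\veps\norm{S\eta}_2^2 .
\end{equation}
Hence $\norm{B}<1$, and letting $n\to\infty$ in Lemma~\ref{l:key} gives $\ker S^*=0$. The range of $S$ is thus dense as well as closed, so $S$ is invertible, with $\norm{S^{-1}}\le\delta^{-1}$. Finally $\norm{I-S^{-1}T}\le\delta^{-1}\norm{S-T}<1$, so $T$ is invertible.
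\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $a,b\in\Cst_r(G)$ satisfy $(I-a)(I-b)=I$. Then $I-b$ is bounded below, so it is invertible by Proposition~\ref{p:two}. Its inverse must be $I-a$, and therefore $(I-b)(I-a)=I$.
\end{proof}

\section{Direct finiteness of $\PF_p(G)$}\label{s:PFp}

To pass to other exponents, we first note that Lemma~\ref{l:key} still applies when $S$ is merely injective. The resulting statement is a form of the Fredholm alternative relative to a von Neumann algebra, for which see Breuer \cite{Breuer}; here it has a direct proof.

\begin{lem}\label{l:injective}
Let $f\in C_c(G)$. If $S=I+\lm_2(f)$ is injective, then so is $S^*$.
\end{lem}

\begin{proof}
Let $\veps=\norm{S}^{-2}$ and $B=I-\veps S^*S$, so that \eqref{eq:contract} holds and $\norm{B}\le1$. Applying \eqref{eq:contract} to $\eta,B\eta,B^2\eta,\dots$ and summing, we get
\[
\veps\sum_{n\ge0}\norm{SB^n\eta}_2^2\le\norm{\eta}_2^2\qquad(\eta\in L^2(G)).
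\]
Thus $B^nS^*S\eta=S^*SB^n\eta\to0$. The operator $S^*S$ is self-adjoint and injective, so it has dense range, and therefore $B^nh\to0$ for every $h\in L^2(G)$. Lemma~\ref{l:key} now gives $\ker S^*=0$.
\end{proof}

Let $q$ be the index conjugate to $p$. We pair $L^p(G)$ with $L^q(G)$ by $\int_G\xi\overline{\eta}$, so that the adjoint of $\lm_p(f)$ is $\lm_q(f^*)$.

\begin{prop}\label{p:p}
Let $2\le p<\infty$. If $T\in\Cplx I+\PF_p(G)$ is bounded below on $L^p(G)$, then it is invertible.
\end{prop}

\begin{proof}
As in Proposition~\ref{p:two}, after rescaling we have $\delta>0$ and $S=I+\lm_p(f)$, with $f\in C_c(G)$, such that $\norm{S-T}<\delta$ and $\norm{S\eta}_p\ge\delta\norm{\eta}_p$ for all $\eta\in L^p(G)$.

Suppose that $\xi\in L^2(G)$ and $\xi=-f*\xi$. By \eqref{eq:holder}, $\xi\in L^2(G)\cap L^\infty(G)\subseteq L^p(G)$, and so $\xi=0$ because $S$ is injective. Hence $I+\lm_2(f)$ is injective. By Lemma~\ref{l:injective}, so is $I+\lm_2(f^*)$.

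Now suppose that $\eta\in L^q(G)$ annihilates the range of $S$, that is, $\eta=-f^**\eta$. By \eqref{eq:holder} again, $\eta\in L^q(G)\cap L^\infty(G)\subseteq L^2(G)$, and so $\eta=0$. Thus $S$ has dense range. It follows that $S$ is invertible with $\norm{S^{-1}}\le\delta^{-1}$, so $\norm{I-S^{-1}T}<1$ and $T$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:PFp}]
Let $a,b\in\PF_p(G)$ satisfy $(I-a)(I-b)=I$. If $p\ge2$, then $I-b$ is invertible by Proposition~\ref{p:p}. If $p<2$, then $q>2$, the adjoints $a^*$ and $b^*$ belong to $\PF_q(G)$, and $(I-b^*)(I-a^*)=I$. So $I-a^*$ is invertible by Proposition~\ref{p:p}, and hence so is $I-a$. In both cases, $(I-b)(I-a)=I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:spectrum}]
If $z\in\Cplx$ is not an approximate eigenvalue of $a$, then $zI-a$ is bounded below, and Proposition~\ref{p:p} shows that it is invertible.
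\end{proof}

\section{Concluding thoughts}

Unimodularity entered only through \eqref{eq:holder}, \eqref{eq:trace} and the formula for the involution. It cannot be omitted from either theorem, since the real and complex affine groups are counterexamples \cite[\S5]{Choi15}.

Although Theorem~\ref{t:PFp} holds for all $1<p<\infty$, the restriction $p\ge2$ in Corollary~\ref{c:spectrum} is necessary. The following calculation belongs to the classical harmonic analysis of free groups; compare \cite{FTP}.

\begin{eg}
Let $G$ be free on two generators, let $f$ be the indicator function of the generators and their inverses, and let $1<p<2$. Then $A=\lm_p(f)$ is the adjacency operator of the $4$-regular tree. Fix an end of the tree, so that each vertex has one parent and three children. Write $A=U+C$, where $U\xi(x)$ is the value of $\xi$ at the parent of $x$ and $C\xi(x)$ is the sum of its values at the children. We have $CU=3I$, and $\norm{C}\le3^{1/q}$ by H\"older's inequality. Since $q>2$, the operator $CA=3I+C^2$ is invertible, so $A$ is bounded below.

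On the other hand, let $\varphi$ equal $(-1/3)^k$ on words of length $2k$ and vanish on words of odd length. Then $f*\varphi=0$, and $\varphi\in\ell^q(G)$ because $\sum_k3^{(2-q)k}<\infty$. So $A$ is not surjective, and $0$ is a point of its spectrum which is not an approximate eigenvalue.
\end{eg}

Choi asks in \cite[\S6]{Choi15} whether direct finiteness of a normed algebra is inherited by its completion, and points out that a positive answer would imply Theorem~\ref{t:PFp}. We have not answered that question. Our argument avoids it by proving, for the dense subalgebra, a stronger property which is inherited.

\end{document}
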